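\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=90pt]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\up}{up}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\con}{\mathrm{con}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf The sharp rate at which large $N$ factorization fails\\ for typical trace invariants of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip
\begin{abstract}
We consider a real Gaussian tensor with $D\ge3$ indices of range $N$. Gurau, Joos and Sudakov showed that large $N$ factorization fails for almost all trace invariants of degree $2n$, because their expectations scale with an exponent at most $n+O(n/\ln n)$. We determine the second term of this exponent. For almost all invariants the exponent is $n+(\kappa_D+o(1))\,n/\ln n$, with an explicit constant $\kappa_D$; for instance $\kappa_3\approx2.109$. The connected expectation of the square of the invariant then exceeds the squared expectation by the power $(D-2)n-(2\kappa_D+o(1))\,n/\ln n$ of $N$. We also prove that a correction of order $n/\ln n$ is present for \emph{every} invariant.
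\end{abstract}
\hrule\bigskip

\section{Introduction}

A random tensor of order $D$ is studied through its trace invariants, which are polynomials indexed by edge $D$-colored graphs \cite{RTM}. For $D=2$ these are traces of powers of a matrix, and the expectation of a product of traces is asymptotically the product of the expectations. This property underlies the link between random matrices and free probability. Its analogue for Gaussian tensors was conjectured in \cite{CGL}.

\paragraph{Large $N$ factorization for random tensors.}
Gurau, Joos and Sudakov \cite{GJS} proved that factorization fails for every $D\ge3$. For almost all graphs on $2n$ vertices, they bounded the exponent of $N$ in the expectation by
\begin{equation}\label{eq:old}
n+(D\ln7-\ln2)\frac n{\ln n}+D ,
\end{equation}
whereas the exponent in the variance is at least $Dn$. Berthold and Keppler \cite{BK} then found the smallest counterexamples for $D=3$, which have 16 vertices. Carrozza, Chevrier and Lionni \cite{CCL} gave an explicit counterexample for complex tensors, as well as families that do factorize. We are not aware of an improvement of \eqref{eq:old}, or of a lower bound showing that its second term has the right order.

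\paragraph{The main contribution of this paper.}
We find the exact constant in the second term of \eqref{eq:old} for every $D\ge3$, by proving matching upper and lower bounds. For $D=3$ it is about $2.109$, in place of $5.145$. We also show that the order $n/\ln n$ cannot be lowered by any choice of graph. In the language of genome rearrangements (see \cite{AA}), the first result gives the median score of $D$ random circular genomes in the double-cut-and-join distance up to $o(n/\ln n)$.

\section{Notation and main theorem}

\paragraph{Tensors and trace invariants.}
An edge $D$-colored graph $\bM=\{M^1,\dots,M^D\}$ consists of $D$ perfect matchings on $2n$ labelled vertices. Put a copy of the tensor $T_{a^1\dots a^D}$ on each vertex and contract the indices in position $c$ along the edges of $M^c$. The result is the trace invariant $\Tr_{\bM}(T)$. We take the entries of $T$ to be independent standard Gaussians; their variance cancels in the ratios considered below.

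\paragraph{Gaussian scaling.}
Let $P$ be a further matching on the same vertices, not necessarily perfect. We call its edges \emph{pairs}. A \emph{face} of color $c$ is a cycle of $P\cup M^c$, and its \emph{length} is the number of pairs on it. Let $F(P,\bM)$ be the number of faces of all colors. By Wick's theorem, $\langle\Tr_\bM(T)\rangle=\sum_PN^{F(P,\bM)}$, summed over perfect matchings. The expectation therefore scales with the exponent
\[
\Phi(\bM)=\max_{P\text{ perfect}}F(P,\bM).
\]
For connected $\bM$, the connected expectation $\langle\Tr_\bM(T)\Tr_\bM(T)\rangle_\con$ is the analogous sum over the perfect matchings of $\bM\sqcup\bM$ that join the two copies. We denote its exponent by $\Phi_\con(\bM)$. Factorization requires $\Phi_\con(\bM)<2\Phi(\bM)$.

\paragraph{The constant.}
Fix $D\ge3$. Let $y\in(0,1)$ solve
\begin{equation}\label{eq:y}
D\,y\,(y-1-\ln y)=(1-y)^2,\qquad\text{and put}\qquad \kappa_D=\ln\frac{(1+(D-1)y)^2}{y}.
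\end{equation}
Throughout the paper,
\[
z=1-y,\qquad r=1+(D-1)y,\qquad B=\frac1{yz^{D-2}},\qquad \rho_k=yz^{k-2}\quad(k\ge2).
\]
The $\rho_k$ form a probability distribution, and \eqref{eq:y} says that $\sum_k\rho_k/k=1/D$. This sum increases from $0$ to $1/2$ with $y$, so $y$ exists and is unique. Since $\sum_kk\rho_k=1+1/y$, Jensen's inequality gives
\begin{equation}\label{eq:sub}
(D-1)y<1 .
\end{equation}
One finds $\kappa_3\approx2.109$, $\kappa_4\approx2.555$, and $\kappa_D=\ln D+\ln\ln D+o(1)$ as $D\to\infty$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $D\ge3$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] A fraction $1-o(1)$ of the edge $D$-colored graphs $\bM$ on $2n$ vertices are connected and satisfy
\[
\Phi(\bM)=n+(\kappa_D+o(1))\frac n{\ln n},\qquad Dn\le\Phi_\con(\bM)\le Dn+O(\sqrt n).
\]
In particular $\Phi_\con(\bM)-2\Phi(\bM)=(D-2)n-(2\kappa_D+o(1))\,n/\ln n$.
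\item[(ii)] Every edge $D$-colored graph $\bM$ on $2n$ vertices satisfies
\[
\Phi(\bM)\ge n+\Big(\frac{\ln(D-1)}8-o(1)\Big)\frac n{\ln n}.
\]
If it is connected, then $\Phi_\con(\bM)-2\Phi(\bM)\le(D-2)n-(\frac14\ln(D-1)-o(1))\,n/\ln n$.
\end{enumerate}
\end{theorem}

Thus $\min_\bM\Phi(\bM)-n$ has order $n/\ln n$. We do not determine the constant in this extremal problem; asymptotically it lies between $\frac18\ln(D-1)$ and $\kappa_D$.

\section{Proof of the main theorem}

A perfect matching splits into a \emph{scheme}, obtained by contracting edges, and a \emph{core}, which has no face of length one. A typical graph has at most about $e^{\kappa_Dn}$ such matchings with $n$ faces, and each further face costs a factor $n$. This gives the upper bound. For the lower bound we first apply the second moment method to cores alone. We then turn the choice of scheme into further faces by resampling edges on one long face.

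A \emph{random graph} consists of $D$ independent uniform perfect matchings, and ``whp'' means with probability tending to one. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $D$.

\paragraph{The boundary graph.}
As in \cite{RTM,GJS}, the graph $\partial_P\bM$ lives on the vertices not covered by $P$, and has an edge of color $c$ for each path component of $P\cup M^c$. For a matching $Q$ on these vertices,
\[
F(P\cup Q,\bM)=F(P,\bM)+F(Q,\partial_P\bM).
\]
To \emph{contract} an edge of $\partial_P\bM$ is to add its ends to $P$ as a pair. This creates at least one face. Hence the \emph{excess} $\ex(P)=F(P,\bM)-|P|$ of any matching satisfies $\Phi(\bM)\ge n+\ex(P)$.

If $M^c$ is uniform and we add prescribed pairs one at a time, the $i$th pair closes a face of color $c$ with probability $1/(2n-2i+1)$. These events are independent, and the boundary matching is uniform and independent of them.

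\begin{lemma}\label{lem:con}
For connected $\bM$, $\Phi_\con(\bM)$ is the maximum of $2F(P,\bM)+D(n-|P|)$ over non-perfect matchings $P$. Whp a random graph is connected, $Dn\le\Phi_\con\le Dn+O(\sqrt n)$ and $\Phi\le n+Cn/\ln n$.
\end{lemma}

\begin{proof}
A matching joining the two copies consists of matchings $P_1,P_2$ of size $n-s$ inside the copies and $2s>0$ joining pairs. A face through a joining pair contains at least two of them, so there are at most $F(P_1,\bM)+F(P_2,\bM)+Ds$ faces. Equality holds if $P_1=P_2$ and each remaining vertex is paired with its copy. This proves the formula.

A random graph is disconnected with probability at most $\sum_{1\le k\le n/2}\binom nk^{2-D}=o(1)$. For $|P|=k$ we have $\Exp\, n^{F(P,\bM)}\le\prod_{i=1}^k(1+\frac n{n-i+1})^D\le(2e)^{Dk}$. So the expected number of matchings with $k$ pairs and at least $f$ faces is at most $(Cn^2/k)^kn^{-f}$. Taking $k=n$ gives the bound on $\Phi$, which is that of \cite{GJS}. Taking $f=Dk/2$ shows that whp $2F(P,\bM)\ge D|P|$ forces $|P|=O(\sqrt n)$. The empty matching gives $\Phi_\con\ge Dn$.
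\end{proof}

\paragraph{A bound for all graphs.}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We build $P$ step by step and work in the current boundary graph. We keep a stock of disjoint, pairwise non-isomorphic colored subgraphs of bounded size. Each has one more edge than vertices and contains the edge of color $1$ at each of its vertices. The stock covers a bounded number of vertices.

While the graph is larger than a suitable constant, choose an edge of color $1$ at a large constant distance from the stock and declare its ends active. In breadth-first order, examine the edges of colors $2,\dots,D$ at active vertices. Ignore those that lead to the stock. If an edge leads to a new vertex, add this vertex and its neighbor of color $1$ to the tree, and activate that neighbor. Otherwise call the edge a collision. Until two distinct collisions occur, generation $i$ has at least $(D-1)^i/2$ active vertices. So they occur by generation $\log_{D-1}n+O(1)$.

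Let $H$ consist of the two collisions, the tree paths from the root edge to their ends, and the edges of color $1$ at all these vertices. Then $H$ is connected, has one more edge than vertices, and has at most $8\log_{D-1}n+O(1)$ vertices. Only $O(1)$ of them have degree different from $2$ in $H$.

Whenever an edge of $H$ of color other than $1$ has two ends of degree $2$, contract it. This replaces a path of three edges by one edge of color $1$, leaves the stock intact, and does not decrease $\ex(P)$. Eventually $H$ has bounded size. If the stock contains no copy of $H$, add $H$ to it. Otherwise pair each vertex of $H$ with its image in the copy. Each edge and its image then form a face, so $\ex(P)$ increases by at least one.

Each increase uses at most $16\log_{D-1}n+O(1)$ of the $2n$ vertices, which proves the first assertion. By Lemma \ref{lem:con}, $\Phi_\con-2\Phi\le\max_P\big(D(n-|P|)-2\Phi(\partial_P\bM)\big)$. Applying the first assertion to $\partial_P\bM$ gives the second.
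\end{proof}

\paragraph{Schemes.}
A \emph{scheme} is a matching $S$ with colored pairs that can be ordered so that each pair is an edge of its color in the boundary graph of the earlier pairs. The face closed by this edge is the pair's \emph{own face}. Other faces of $S$ are \emph{extra}. Write $w\to v$ if $w\ne v$ lies on the own face of $v$. This digraph is acyclic. Put
\[
\Lambda_m=e^{\kappa_Dn}B^{-m}.
\]
The next proof combines the recursion of Heilmann and Lieb \cite{HL} with an inversion of Cartier--Foata type \cite{CF}.

\begin{lemma}\label{lem:schemes}
Every graph on $2n$ vertices has at most $\Lambda_m$ schemes with $n-m$ pairs.
\end{lemma}

\begin{proof}
Let $t=y/r^2=e^{-\kappa_D}$. For a multigraph $G$ of maximum degree at most $D$, let $\mu(G)=\sum_J(-t)^{|J|}$, summed over sets $J$ of disjoint edges. Then
\[
\mu(G)=\mu(G-v)-t\sum_{vw\in E(G)}\mu(G-v-w).
\]
As $1-(D-1)tr=1/r$ and $1-Dtr=z/r$, induction shows that $\mu>0$, that $\mu(G-v)\le r\mu(G)$ if $v$ has degree less than $D$, and that $\mu(G-v)\le(r/z)\mu(G)$ always.

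This argument applies with $y$ replaced by any smaller positive number, and $t$ increases with $y$ in this range by \eqref{eq:sub}. Viewing $r,z$ as functions of $t$, we get for $G$ on $2m$ vertices
\[
-t\frac{d}{dt}\ln\mu(G)=\frac12\sum_v\Big(\frac{\mu(G-v)}{\mu(G)}-1\Big)\le\frac{mDy}z=m\,t\frac d{dt}\ln(r^2z^{D-2}).
\]
Integrating gives $\mu(G)\ge(r^2z^{D-2})^{-m}=(Bt)^m$.

A scheme $S$ together with a set $J$ of disjoint edges of $\partial_S\bM$ is the same as a scheme $S\cup J$ with a marked set $J$ of sinks of its digraph. Every nonempty scheme has a sink, so the signs cancel and $\sum_St^{|S|}\mu(\partial_S\bM)=1$. Hence $\sum_SB^{n-|S|}\le t^{-n}$.
\end{proof}

\paragraph{Pairs of random matchings and the upper bound.}
The \emph{type} of two perfect matchings on $2d$ points is the partition of $d$ formed by the half-lengths of the cycles in their union. Let $\lambda$ have $f$ parts, $a_k$ of them equal to $k$. A uniform matching has type $\lambda$ relative to a fixed one with probability \cite[VII.2]{Mac}
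\begin{equation}\label{eq:type}
p(\lambda)=\frac{4^d}{\binom{2d}d}\prod_k\frac1{(2k)^{a_k}a_k!},\qquad
(2d)^{-f}\le p(\lambda)\le2\sqrt d\;d^{-f}\Big(\frac{ed}f\Big)^{2f}\le C^dd^{-f}.
\end{equation}
The upper bound uses $f!/\prod_k a_k!\le\binom df$. There are $e^{O(\sqrt d)}$ types.

\begin{proposition}\label{prop:upper}
Whp a random graph has $\Phi\le n+(\kappa_D+o(1))\,n/\ln n$.
\end{proposition}

\begin{proof}
Let $P$ be optimal, let $S\subseteq P$ be a maximal scheme, and let $K=P\setminus S$ have $m$ pairs. In $\partial_S\bM$ the matching $K$ has no face of length one. Let $S$ have $g_1$ extra faces and let $K$ have $m+g_2$ faces, so that $\Phi=n+g_1+g_2$. We have $g_1=\ex(S)\le\Phi-n$. By Lemma \ref{lem:con} we may therefore assume $g_1,|g_2|\le Cn/\ln n$.

Given a scheme and its own faces, the other edges of each color form a uniform matching. With $x=n/\ln n$ we get $\Exp\, x^{g_1}\le\prod_{i\le n}(1+x/i)^D=e^{o(n)}$. So a given value of $g_1$ has probability at most $e^{o(n)}n^{-g_1}$. The boundary graph is random and independent of $g_1$.

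We have $D\sum_{k\ge2}z^k/k=z^2/y$. By \eqref{eq:type} and the multinomial theorem, the expected number of choices for $K$, when $m\ge1$, is at most
\[
2^mm!\,(2\sqrt m)^Dz^{-Dm}\frac{(z^2/2y)^{m+g_2}}{(m+g_2)!}\le e^{o(n)}B^mm^{-g_2}\le e^{o(n)}B^mn^{-g_2}.
\]
In the last step we used $g_2\le Dm$. By Lemma \ref{lem:schemes}, the expected number of $(S,K)$ with given $m,g_1,g_2$ is at most $e^{\kappa_Dn+o(n)}n^{-g_1-g_2}$. The proposition follows.
\end{proof}

\paragraph{Random gluings.}
Let $P,P',b$ be perfect matchings on $2d$ points. Call the cycles of $P\cup P'$ \emph{rings}. The size $|Z|$ of a ring is the number of its pairs from $P$. Regard the cycles of $P\cup b$ as black polygons and those of $P'\cup b$ as white polygons, with the edges of $b$ as sides. Gluing the polygons gives closed surfaces whose vertices are the rings. If a component $A$ is a \emph{sphere} with $j_A$ rings, Euler's formula takes the two forms
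\begin{equation}\label{eq:euler}
\#\{\text{polygons of }A\}=2+\sum_{Z\in A}(|Z|-1),\qquad\sum_{\text{polygons of }A}(\text{length}-2)=2(j_A-2).
\end{equation}
A \emph{chain} is a sequence of distinct bigons in which consecutive ones share a side. We use the peeling exploration of \cite{BCP}.

\begin{lemma}\label{lem:glue}
Let $P,P'$ have $j$ rings, let $b$ be uniform, and let $\lambda,\lambda'$ have $f,f'$ parts. Let $\pi$ be the probability that $b$ has types $\lambda,\lambda'$ relative to $P,P'$ and that there are $q$ spheres.
\begin{enumerate}
\item[(a)] We have $\pi\le C^dp(\lambda)d^{q-f'}$, and hence $\pi\le C^dd^{q-f-f'}$.
\item[(b)] If $d$ is large and $j\ge d/\ln^4d$, then $\pi\le p(\lambda)p(\lambda')\,d^q(\ln d)^{Cj}$.
\item[(c)] Suppose also that in each of $\lambda,\lambda'$ the parts equal to $2$ sum to at most $d/2$. If we require $q_0$ of the spheres to contain a chain of $L+2$ bigons, the bound in (b) gains a factor $\binom d{q_0}2^{-q_0L}$.
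\end{enumerate}
\end{lemma}

\begin{proof}
Take black and white polygons with sizes $\lambda$ and $\lambda'$. Glue the black sides to the white sides by a uniform bijection, with independent uniform directions. This is the law of three independent uniform matchings conditioned on the two types. Let $\nu$ be the type of $(P,P')$. By Bayes' rule, $\pi$ is at most $p(\lambda)p(\lambda')/p(\nu)\le p(\lambda)p(\lambda')(2d)^j$ times the probability that the gluing has $j$ vertices and $q$ spheres.

Glue one side at a time. When $i$ sides of each color remain, the chosen side has $2i$ equally likely options. The unglued sides form cycles, called holes; we count an interior vertex as a hole of perimeter $0$. For $x,\ell\ge1$ put
\[
W(p)=\max\{1,\,x(1+p/\ell)^{-3}\}.
\]
To a component assign a number $\omega$. It is the least value of $W$ on the perimeters of its holes if the component is planar, and $1$ otherwise. Let $\Psi$ be the product of $W$ over all holes, divided by the product of all $\omega$. Initially $\Psi=1$. At the end $\Psi$ is $x$ to the power (vertices minus spheres). There are three kinds of steps.

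\emph{Two holes merge.} Perimeters $p,p'$ become $p''=p+p'-2$, and $W(p'')\le\vartheta\min\{W(p),W(p')\}$ with $\vartheta=(1+1/\ell)^3$. If the holes are in one component, $\Psi$ is multiplied by at most $W(p'')\omega/(W(p)W(p'))\le\vartheta$. If they are in two components with values $\omega\le W(p)$ and $\omega'\le W(p')$, the new value is at least $\min\{\omega,\omega',W(p'')\}$. In each of these three cases the factor is again at most $\vartheta$.

\emph{A hole is glued to itself with a twist.} Its perimeter $p$ becomes $p-2$, and the factor is at most $W(p-2)$. There are at most $p-1$ such options. If their factors exceed $1$, they sum to at most $x\ell$.

\emph{A hole splits.} Its perimeter $p$ becomes $p_1\le p_2$ with $p_1+p_2=p-2$, and $\omega$ does not decrease. The factor is at most $W(p_1)W(p_2)/W(p)$. This is $1$ if $W(p_1)=1$, and at most $27W(p_1)$ otherwise. Each $p_1$ arises from at most two options, so the factors exceeding $1$ sum to at most $81x\ell$.

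The expected factor is thus at most $\vartheta+41x\ell/i$. Markov's inequality gives
\[
\pi\le p(\lambda)p(\lambda')(2d)^jx^{q-j}e^{3d/\ell}\prod_{i=1}^d\Big(1+\frac{41x\ell}i\Big).
\]
For (a) take $\ell=1$ and $x=d$. For (b) take $\ell=\ln^6d$ and $x=d/\ln^{13}d$.

For (c), choose the $q_0$ black sides at which the chains start, and first perform $L$ gluings along each chain. Each must hit an untouched bigon. This has conditional probability at most $1/2$, because only sides of bigons have been used so far. After these steps all components are discs, so $\Psi=1$ and we continue as before.
\end{proof}

\paragraph{Rings and spheres.}
Let $P,P'$ be perfect matchings on an edge $D$-colored graph. Consider their $j$ rings and the $q$ spheres obtained with $b=M^1,\dots,M^D$, and put $\Delta=j-q$.

For a set $H$ of rings, the \emph{spheres of $H$} are those with all their rings in $H$. Let $\Delta(H)$ be $|H|$ minus the number of these spheres, and let $\deg Z$ count those containing $Z$. Let $U$ be the set of pairs of $P$ on rings of $H$, and put $u=|U|$. Let $f$ and $f'$ count the faces of $P$ and $P'$ in spheres of $H$. Summing \eqref{eq:euler} gives
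\begin{equation}\label{eq:E}
2\Delta(H)=(u-f)+(u-f')+\Sigma(H),\qquad\Sigma(H)=\sum_{Z\in H}(\deg Z-2)(|Z|-1).
\end{equation}
Note that $u-f\ge-\ex(U)$, and likewise for $P'$.

Start from all rings and repeatedly delete a ring with $\deg Z\le1$ and $|Z|>s$. Call the remaining set $H_s$. Such deletions do not increase $\Delta(\cdot)$, so $\Delta(H_0)\le\Delta(H_1)\le\dots\le\Delta$. For $H\in\{H_0,H_1\}$ all terms of $\Sigma(H)$ are nonnegative. If all faces through a pair lie in spheres of $H$, its ring has degree $D\ge3$. Rings of size one are common pairs, so for these two sets
\begin{equation}\label{eq:near}
|P\setminus P'|\le2\Sigma(H)+\#\{\text{pairs of $P$ on a face that is not in a sphere of }H\}.
\end{equation}

\paragraph{Sparse cores.}
From now on we fix positive constants $\varepsilon\gg\gamma\gg\delta\gg\zeta$. Each is sufficiently small in terms of $D$ and the previous ones. For large $m$ put
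\[
\tau=\Big\lfloor\frac{(\ln B-\varepsilon)m}{\ln m}\Big\rfloor,\qquad m_0=\frac m{\ln^5m},\qquad\eta=\frac1{(\ln\ln m)^2}.
\]
Let $\lambda$ be a partition of $m$ with $a_1=0$, with $a_k=\lfloor\rho_km/k\rfloor$ for $k\ge4$, and with $a_k=\rho_km/k+O(\ln^2m)$ for $k=2,3$. Put $\lambda_2=\dots=\lambda_D=\lambda$. Obtain $\lambda_1$ from $\lambda$ by replacing $\lfloor\delta m\rfloor$ parts equal to $6$ by parts equal to $2$ and one \emph{giant} part, so that $\lambda_1,\dots,\lambda_D$ have $m+\tau$ parts in total. The giant part has size $(4\delta+o(1))m$.

The other parts satisfy $\sum e^{\mathrm{size}/C}\le Cm$. By Cauchy--Schwarz, any $w$ of them have total size $O(\sqrt{wm})$. In each color the parts equal to $2$ sum to at most $(y+3\delta)m$, and $y+3\delta<1/(D-1)\le1/2$.

By \eqref{eq:type} and Stirling's formula, the expected number of perfect matchings with types $\lambda_1,\dots,\lambda_D$ in a random graph on $2m$ vertices is
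\[
E_0=(2m-1)!!\prod_cp(\lambda_c)=B^mm^{-\tau}e^{O(\delta m)}\ge e^{\varepsilon m/2}.
\]
Such a matching $K$ is a \emph{sparse core} if its subsets $U$ satisfy
\begin{align}
\ex(U)&\le\tau+m_0&&\text{for all }U,\label{eq:S1}\\
\ex(U)&\le m_0-\eta|U|&&\text{whenever }|U|\le(1-\gamma)m.\label{eq:S2}
\end{align}

We will use a theorem of Bordenave, Lelarge and Salez \cite[Theorem 3]{BLS}. Suppose finite bipartite graphs converge locally to a unimodular two-type Galton--Watson tree. Let $\varphi,\psi$ be the generating functions of the degrees in the two classes, with finite means. Then the proportion of the first class missed by a maximum matching tends to $\max_{0\le t\le1}G(t)$, where
\[
G(t)=\varphi\Big(1-\frac{\psi'(1-t)}{\psi'(1)}\Big)-\frac{\varphi'(1)}{\psi'(1)}\big(1-\psi(1-t)-t\psi'(1-t)\big).
\]

\begin{lemma}\label{lem:sparse}
Fix $K$, and condition a random graph on $K$ having types $\lambda_1,\dots,\lambda_D$. Then $K$ is a sparse core with probability at least $1/2$.
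\end{lemma}

\begin{proof}
The faces form $D$ independent uniform partitions of $K$ with prescribed block sizes. We treat three ranges of $|U|$.

\emph{Small sets, $|U|\le\gamma m$.} Join two pairs if they form a face of length $2$, and call the components clusters. Since $(D-1)(y+3\delta)<1$, the exploration of a cluster is dominated by a subcritical branching process. So with probability at least $3/4$ we have $\sum e^{|\text{cluster}|/C}\le Cm$, and the total cycle rank is at most $\sqrt m$. By convexity, any $t$ clusters then contain at most $Ct\ln(em/t)$ pairs.

Suppose $U$ violates \eqref{eq:S2} and meets $t$ clusters. Then $|U|\ge m_0/D$, so $t\ge m/\ln^7m$ and $\eta|U|=o(t)$. At most $|U|-t+\sqrt m$ faces of $U$ have length $2$. Hence these $t$ clusters contain at least $0.9t$ faces of length at least $3$. Given the faces of length $2$, the probability that this happens for some $t$ clusters is at most
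\[
\binom mt\binom{2m}{\lceil0.9t\rceil}\Big(\frac{Ct}m\ln\frac{em}t\Big)^{2.7t}\le2^{-t},
\]
because $t\le\gamma m$. The sum over $t\ge m/\ln^7m$ is $o(1)$.

\emph{Large sets, $|U|\ge(1-\gamma)m$.} If $U$ violates \eqref{eq:S1}, then $K\setminus U$ has $w>m_0$ pairs and meets fewer than $w$ faces. Choose $w$ non-giant blocks, of total size $\sigma=O(\sqrt\gamma\,m)$. The probability that $w$ given pairs lie only in these blocks and the giant block is at most $(\sigma/m)^{2w}(C\sqrt\gamma)^w$, by looking at colors $2,3$ and $1$. Since $\sigma^{2w}\le(Cw)^{2w}e^{\sigma/C}$, the sum of $\sigma^{2w}$ over all choices of blocks is at most $(Cw)^{2w}(Cm)^w/w!$. Multiplying by $\binom mw$, the total probability is at most $(C\sqrt\gamma)^w\le2^{-w}$.

\emph{The remaining sets.} Replacing $\lambda$ by $\lambda_1$ creates at most $2\delta m$ new faces. So it suffices to show that, when all types equal $\lambda$, whp $\ex(U)\le-\beta m$ for $\gamma m\le|U|\le(1-\gamma)m$, with $\beta>0$ independent of $\delta$.

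Let $I(U)$ count the incidences between pairs in $U$ and faces not contained in $U$. Let $h$ be the binary entropy. For $0<x\le1$, the product of $1+x^{\text{length}}$ over the faces of one color is at most $(1+x^2)^{m/2}$. Hence, taking complements if necessary, at most $e^{mh(u/m)/2}$ unions of such faces have size $u$. If $I(U)\le\beta'm$, then $U$ is within $\beta'm$ pairs of such a union in each color. For fixed $U$ this has probability at most $\exp(-\frac D2mh(|U|/m)+O(h(\beta'))m)$. As $D\ge3$, a union bound shows that whp $I(U)\ge\beta'm$ throughout the range, for some $\beta'=\beta'(\gamma)>0$.

Now consider the incidence graph between faces (first class) and pairs. Keep each of its vertices independently with probability $(1-\theta)^{\text{degree}}$, for small fixed $\theta$. The local limit is a unimodular two-type Galton--Watson tree, whose generating functions depend smoothly on $\theta$. We claim that the corresponding function $G_\theta$ satisfies $\max G_\theta=O(\theta^2)$.

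Differentiation gives $G_\theta'(t)=\varphi'(1)\psi''(1-t)g_\theta(t)/\psi'(1)$, where
\[
g_\theta(t)=\frac1{\varphi'(1)}\,\varphi'\Big(1-\frac{\psi'(1-t)}{\psi'(1)}\Big)-t,\qquad
g_0(1-x)=\frac{x\,(y-x^{D-2}+zx^{D-1})}{y+zx^{D-1}}.
\]
For the second formula we used $\psi(x)=x^D$ and $\varphi'(x)=Dyx/(1-zx)$ at $\theta=0$. By \eqref{eq:sub} and Descartes' rule of signs, $g_0$ has simple zeros with negative slope at $0$ and $1$, and exactly one zero in between. Since $G_0(0)=G_0(1)=0$, we have $G_0<0$ on $(0,1)$. Therefore $G_\theta$ attains its maximum within $O(\theta)$ of an endpoint, where $G_\theta'=O(\theta)$.

It remains to look at the endpoints. All original degrees are at least $2$, so $G_\theta(0)=\varphi(0)=O(\theta^2)$. As $D\ge3$, also $\psi(0),\psi'(0)=O(\theta^2)$. Finally $\varphi'(1)/\psi'(1)=1+O(\theta^2)$, because both classes lose a proportion $D\theta+O(\theta^2)$. Thus $G_\theta(1)=O(\theta^2)$, which proves the claim.

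So whp, given the faces, a maximum matching of the thinned graph misses $O(\theta^2m)$ faces in expectation. For any $U$, it misses at least the number of surviving faces of $U$ minus the number of surviving pairs of $U$. The expectation of this difference is at least $\ex(U)+\theta I(U)-O(\theta^2m)$. Hence $\ex(U)\le-\theta\beta'm+O(\theta^2m)$, and we take $\theta$ small.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $K,K'$ be sparse cores of one graph, with $j\ge m/\ln^4m$ rings and $|K\setminus K'|>\gamma^{1/3}m$. Then $\Delta\ge-j_0$ for some $j_0=Cj/\ln m$. Moreover, at most $(\ln m)^{o(1)}(\Delta+2j_0)$ rings have size at most $(\ln\ln m)^2$.
\end{lemma}

\begin{proof}
We first show that $u-f\ge-j_0$ for every $H$. By \eqref{eq:S2} this can only fail if $f>(1-\gamma)m$. In that case at least $m/C$ faces of length at least $3$ lie in spheres. Then \eqref{eq:euler} gives $j\ge m/C$, and \eqref{eq:S1} suffices. The same holds for $f'$, so $\Delta\ge\Delta(H_0)\ge-j_0$ by \eqref{eq:E}.

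For the second assertion we may assume $\Delta\le\gamma m$. Suppose $u>(1-\gamma)m$ for $H_1$. Then \eqref{eq:E} gives $\Sigma(H_1)\le3\gamma m$, and all but $5\gamma m$ faces of $K$ lie in spheres of $H_1$. By \eqref{eq:near}, $|K\setminus K'|=O(\sqrt\gamma\,m)$, a contradiction. So \eqref{eq:S2} applies, and \eqref{eq:E} gives $\eta|H_1|\le\Delta+m_0$.

Put $X_s=|H_s|+\Delta+2j_0$ and $s'=\lfloor3s/2\rfloor+1$. We claim that $X_{s'}\le CX_s/\eta$ for $s\ge1$. Applying this $O(\ln\ln\ln m)$ times proves the lemma, since $H_s$ contains all rings of size at most $s$.

Call the rings of $H_{s'}\setminus H_s$ new, and delete them in the order that leads to $H_s$. At most $\Delta+j_0$ of them have degree $0$ when deleted. Every other new ring $Z$ is deleted together with one sphere $A_Z$. At most $D|H_s|$ of these spheres meet $H_s$.

Put $w(Z)=\min\{|Z|,s'\}-1$. Then $w\le3s/2$ always, and $w\ge s$ on new rings. In $H_{s'}$, rings of degree at most one have $w(Z)=|Z|-1$. Therefore
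\[
2\Delta+2j_0\ge\Sigma(H_{s'})\ge\sum_{Z\in H_{s'}}(\deg Z-2)w(Z)\ge\sum_{A_Z}\Big(\sum_{Z'\in A_Z}w(Z')-2w(Z)\Big)-3sX_s .
\]
Consider one term of the last sum. It is always at least $-3s/2$. It is at least $s/2$ if $A_Z$ has three or more rings, all new. Otherwise, if $A_Z$ avoids $H_s$, then by \eqref{eq:euler} it has exactly two rings and is a closed chain of bigons. Its faces of $K$ then match the pairs on one ring with those on the other, so the term is zero.

It follows that for all but $CX_s$ new rings $Z$, the sphere $A_Z$ is such a closed chain, joining $Z$ to a new ring that is deleted later. Go through the new rings in reverse order and choose one pair of $K$ on each. Whenever possible, choose it so that it forms a face of length $2$ with an earlier choice. After $t$ steps the chosen set has excess at least $-CX_s$. Take $t=\min\{|H_{s'}\setminus H_s|,\lfloor m/2\rfloor\}$. Then \eqref{eq:S2} gives $\eta t\le CX_s$, which proves the claim.
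\end{proof}

\begin{proposition}\label{prop:core}
The number $Y$ of sparse cores of a random graph on $2m$ vertices satisfies $\Exp Y^2\le(\Exp Y)^2\exp(O(m/\ln^3m))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sparse}, $\Exp Y\ge E_0/2$. We split the ordered pairs $(K,K')$ into three classes.

\emph{Few rings, $j<m/\ln^4m$.} Let $\nu$ be the type of $(K,K')$. In color $c$, both matchings have type $\lambda_c$ with probability at most $p(\lambda_c)^2/p(\nu)\le p(\lambda_c)^2(2m)^j$. This class contributes at most $E_0^2\exp(O(m/\ln^3m))$.

\emph{Many rings, and $|K\setminus K'|>\gamma^{1/3}m$.} Fix $\nu$ and the number of spheres of each color. There are $e^{O(\sqrt m)}$ choices. By \eqref{eq:type} and Lemma \ref{lem:glue}(b), each contributes at most $E_0^2m^{-\Delta}(\ln m)^{Cj}$. This is at most $E_0^2$ if $\Delta\ge j/\sqrt{\ln m}$.

Otherwise put $s=(\ln\ln m)^2$. By Lemma \ref{lem:slack}, $m^{-\Delta}\le e^{Cj}$ and only $o(j)$ rings have size at most $s$. There are at least $j-o(j)$ spheres, and at most $j/4$ of them have more than $4D$ rings. So at least $j/2$ spheres have at least $s$ edges and at most $4D$ rings. By \eqref{eq:euler}, the polygons other than bigons in such a sphere have at most $24D$ sides in total. Hence it contains a chain of $s/C$ bigons. Some color has $\lceil j/2D\rceil$ of these spheres. Lemma \ref{lem:glue}(c) now bounds the contribution by $E_0^2(\ln m)^{Cj}2^{-js/C}\le E_0^2$.

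\emph{Close cores, $d=|K\setminus K'|\le\gamma^{1/3}m$.} Fix $K$ and $V=K\setminus K'$, and work in the boundary graph of $K\cap K'$, which has $2d$ vertices. Condition on the types of $K$ and on the types of $V$ in this graph. Subject to the latter, its $D$ matchings are independent and uniform. Let $f_V$ be the number of faces of $V$. Then $V'=K'\setminus K$ must also have $f_V$ faces.

At most $C^dd^{d-j}$ matchings $V'$ form $j$ rings with $V$. By Lemma \ref{lem:glue}(a), each has $f_V$ faces and gives $q$ spheres with probability at most $C^dd^{q-f_V}$. Since $\ex(K\cap K')=\tau+d-f_V$, \eqref{eq:S1} shows that subsets of $V$ and of $V'$ have excess at most $f_V-d+m_0$ in the boundary graph. By \eqref{eq:E} for $H_0$, we get $q-j\le f_V-d+m_0$. So this class contributes at most
\[
E_0\sum_{d\le\gamma^{1/3}m}\binom mdC^dm^{m_0}\le E_0e^{\varepsilon m/2}\le E_0^2.\qedhere
\]
\end{proof}

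\paragraph{Tame schemes.}
For a pair $v$ in a scheme, let $\up(v)$ be the set of pairs reachable from $v$ in the digraph. A scheme $S$ is \emph{tame} if the following hold, for a suitable fixed $C$:
\begin{itemize}
\item it has no extra faces;
\item $\sum_v|\up(v)|\le Cn$;
\item the squares of the numbers of pairs on its own faces, and on the paths that form the edges of $\partial_S\bM$, sum to at most $Cn$.
\end{itemize}
Tameness is preserved if, in a single color, we permute the vertices not covered by $S$. So in a random graph, given that $S$ is a tame scheme, $\partial_S\bM$ is again a random graph.

\begin{lemma}\label{lem:tame}
For some $m=zn/r+O(\ln^4n)$, the expected number of tame schemes with $n-m$ pairs in a random graph is at least $\Lambda_m\exp(-O(\ln^5n))$.
\end{lemma}

\begin{proof}
Put $k=\lfloor yn/r\rfloor$ and $m'=n-Dk=zn/r+O(1)$. Count matchings with $k$ pairs of each color, in which every pair lies on a face of its color containing no other pair of that color. By Stirling's formula their expected number is
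\[
\frac{(2n)!}{(2m')!\,2^{Dk}k!^D}\Big(\frac{(2m'-1)!!}{(2m'+2k-1)!!}\Big)^D=n^{O(1)}\Lambda_{m'} .
\]
Own faces and the digraph are defined as before, but the digraph may have cycles.

Condition on one such matching. Then $M^c$ can be generated from a uniform matching on the $2m'$ uncovered vertices and $k$ edges parallel to the pairs of color $c$, by inserting the other pairs one at a time, in any order. Each forms a new face with probability $O(1/n)$, and otherwise subdivides a uniformly chosen edge. With probability at least $1/C$ no new face is formed in any color. Condition on this too.

The numbers of pairs inserted on the $m'+k$ initial edges follow a P\'olya urn, so they have bounded second moments. To explore $\up(v)$, insert pairs as they are reached. During the first $\sqrt n$ steps, each of the $D-1$ insertions of a pair lands on an own face with probability at most $k/(m'+k)+o(1)=y+o(1)$. The first return to the own face of $v$ has probability $O(1/n)$ at each step. By \eqref{eq:sub}, $|\up(v)|$ has an exponential tail, and the expected number of pairs on directed cycles is $O(\ln n)$.

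So with probability at least $1/2$, both sums in the definition of tameness are $O(n)$, and at most $\ln^4n$ pairs are reachable from directed cycles. Deleting these pairs leaves a tame scheme. Each scheme arises in at most $\exp(O(\ln^5n))$ ways, and we choose its most frequent size.
\end{proof}

\paragraph{Solutions and cuts.}
Fix $m$ as in Lemma \ref{lem:tame}, and write $\Lambda=\Lambda_m$. A \emph{solution} is a triple $(\bM,S,K)$, where $S$ is a tame scheme with $n-m$ pairs and $K$ is a sparse core of $\partial_S\bM$. The matching $P=S\cup K$ has $n+\tau$ faces. Let $X$ count the solutions of a random graph. Lemmas \ref{lem:schemes} and \ref{lem:tame}, Cauchy--Schwarz and Proposition \ref{prop:core} give
\begin{equation}\label{eq:X}
\Exp X\ge\Lambda\,\Exp Y\,e^{-O(\ln^5n)},\qquad\Exp X^2\le\Lambda^2\,\Exp Y^2\le(\Exp X)^2e^{O(n/\ln^3n)} .
\end{equation}
Subsets of $M^1$ are schemes, so $\Lambda\ge\binom nm\ge e^{n/C}$. Put
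\[
\tau'=\Big\lfloor\frac{\ln\Lambda-\varepsilon^{1/4}n}{\ln n}\Big\rfloor,\qquad\ell=\lfloor\zeta\ln n\rfloor,\qquad k=\ell\tau',\qquad\xi=e^{-27/\zeta}.
\]
Then $\zeta n/C\le k\le\delta m$ and $\binom nk2^k\le e^{\varepsilon n}$.

A \emph{cut} is a graph with $k$ edges of color $1$ removed, in which one end of each removed edge is marked as a \emph{tail} and the other as a \emph{head}. We forget how they were matched. A \emph{completion} adds edges of color $1$ along a bijection $b$ from tails to heads. Each cut has $k!$ completions, and each graph completes $\binom nk2^k$ cuts.

A solution determines a cut as follows. Orient its giant face so that the smallest vertex of $K$ on it is left along $M^1$. Take as tails the $k$ smallest vertices of $K$ that are left along $M^1$ on this face, and remove these $k$ edges. We say that $(S,K)$ \emph{belongs to} the resulting cut.

The giant face breaks into $k$ paths, each containing a pair of $K$. They define a bijection $a_P$ from heads to tails. A completion $b$ gives $P$ exactly $n+\tau-1+\mathrm{cyc}(a_Pb)$ faces, where $\mathrm{cyc}$ counts cycles. For each of the $(k-1)!$ completions with $\mathrm{cyc}(a_Pb)=1$, the pair $(S,K)$ again gives a solution with the same cut. Indeed, each face keeps its set of pairs, and the paths forming the edges of $\partial_S\bM$ keep their lengths up to order.

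Call $P,P'$ \emph{far} if $|P\setminus P'|>\varepsilon^{1/3}n$. A cut is \emph{exceptional} if two far matchings $P,P'$ belong to it and $a_P,a_{P'}$ agree on at least $\sigma=\lceil\xi k\rceil$ heads.

\begin{lemma}\label{lem:exc}
At most a fraction $\exp(-\frac12n\sqrt{\ln n})$ of the cuts are exceptional.
\end{lemma}

\begin{proof}
Take such $P,P'$ and fix $\sigma$ heads on which $a_P,a_{P'}$ agree. At least $k!\,n^{-\sigma}$ completions close each of the corresponding paths into a face. In such a completion, let $R,R'\ge\sigma$ count the faces of $P,P'$ that use added edges. We claim that
\begin{equation}\label{eq:claim}
\Delta+R+R'-\sigma\ge n/\sqrt{\ln n}.
\end{equation}

Assume this for the moment. By Lemma \ref{lem:glue}(a), a random graph has in expectation at most $C^nn^{2n-\Delta-F-F'}$ pairs of perfect matchings with a given $\Delta$ and with $F,F'$ faces. Here $F\ge n+R$ and $F'\ge n+R'$. So our completions lie in a fraction at most $C^nn^{-\sigma}e^{-n\sqrt{\ln n}}$ of all graphs. Double counting gives the lemma.

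To prove \eqref{eq:claim}, apply \eqref{eq:E} to $H_0$. Write $u=u_S+u_K$ and $f=f_S+f_K+f_R$. These count pairs of $S$ and $K$, and own faces, non-giant faces of the core and faces using added edges, respectively. Twice the left side of \eqref{eq:claim} is at least
\[
(u_S-f_S)+(u_K-f_K)+(R-f_R)+(\text{the same three terms for }P')+\Sigma(H_0).
\]
The term $u_K-f_K$ and its analogue are at least $-\tau-m_0$ by \eqref{eq:S1}. All other terms are nonnegative. If \eqref{eq:claim} fails, every term is therefore $O(n/\sqrt{\ln n})$.

Then $u_K\ge f_R\ge\sigma/2$, and \eqref{eq:S2} forces $u_K>(1-\gamma)m$. Call a face \emph{bad} if it uses an added edge or is not in a sphere of $H_0$. At most $2\gamma m$ non-giant faces of the core are bad. Together with the giant face, they contain $O(\sqrt\gamma\,n)$ edges of the boundary graph of $S$. By tameness they contain $O(\gamma^{1/4}n)$ pairs of $P$.

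Let $x_i$ count the $v\in S$ with $|\up(v)|\le i$ whose own face is bad. Since $u_S-f_S=o(n)$, all but $o(n)$ of these pairs lie outside $U$, so that all their faces are bad. Any other face through $v$ comes from the core, or is the own face of some $w$ with $|\up(w)|<|\up(v)|$. By tameness,
\[
x_0=0,\qquad x_i\le C\gamma^{1/4}n+C\sqrt{x_{i-1}n}.
\]
As $\gamma\ll\varepsilon$, we get $x_i\le\varepsilon n$ for $i=\lceil1/\varepsilon\rceil$. Only $O(\varepsilon n)$ pairs have $|\up(v)|>1/\varepsilon$. So $O(\varepsilon n)$ own faces are bad, and bad faces contain $O(\sqrt\varepsilon\,n)$ pairs in all. By \eqref{eq:near}, $P$ and $P'$ are not far, a contradiction.
\end{proof}

\paragraph{Resampling a cut.}
Switching two edges of one color changes $\Phi$ by at most one. By Azuma's inequality, for a random graph and also for a random completion of a cut,
\begin{equation}\label{eq:azuma}
\Pro\big[\,|\Phi-\Exp\Phi|\ge t\,\big]\le2e^{-t^2/Cn}.
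\end{equation}
We also need two bounds for irreducible characters $\chi$ of the symmetric group on $k$ points. Let $\mathcal C$ be the class of permutations with $\tau'$ cycles of length $\ell$. Fomin and Lulov \cite{FL} proved that
\[
|\chi(\mathcal C)|\le\tau'!\,\ell^{\tau'}(k!)^{-1/\ell}\chi(1)^{1/\ell},
\]
and the right side is at most $e\sqrt k\,\chi(1)^{1/\ell}$. By M\"uller and Schlage-Puchta \cite[Theorems B(i) and 1]{MSP}, for fixed $\xi$ and large $k$, a permutation $g$ with at most $\xi k$ fixed points satisfies
\[
|\chi(g)|\le\chi(1)^{1-\ln(1/\xi)/(13\ln k)}.
\]
With our choice of $\xi$ this is at most $\chi(1)^{1-2/\ell}$.

Call a cut \emph{rich} if at least $\Lambda e^{-3\varepsilon n}$ different schemes $S$ occur in the pairs $(S,K)$ that belong to it. Let $\mathcal A$ be the set of graphs with $\Phi\ge n+\tau+\tau'-3n^{0.9}$.

\begin{lemma}\label{lem:rich}
If a cut is rich and not exceptional, all but a fraction $\exp(-n^{0.7})$ of its completions lie in $\mathcal A$.
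\end{lemma}

\begin{proof}
Choose one $K$ for each scheme that occurs. Fix one of the resulting matchings $P$. We bound the number of $S'$ for which $P'=S'\cup K'$ is not far from $P$. Specify $P\cap P'$, and mark the vertices of each pair of $S'\setminus P$ with the color of that pair. There are $\exp(O(\varepsilon^{1/3}\ln(1/\varepsilon))n)$ possibilities.

These data determine $S'$. Starting from the cut, repeatedly contract an edge whose ends form a pair of $P\cap P'$, or an edge of color $c$ whose ends are both marked $c$. Each step recovers a pair of $S'$ with its color. In the first case this is because $K'$ has no face of length one and $S'$ has no extra face. In the second case it is because an own face contains only one pair of its color. The process can be continued until $S'$ is exhausted.

A greedy choice therefore gives at least $\Lambda e^{-\varepsilon^{1/4}n}\ge n^{\tau'}$ pairwise far matchings. Their bijections $a_P$ pairwise agree on at most $\xi k$ points. For uniform $b$, let $Y'$ count those with $a_Pb\in\mathcal C$. Each does so with probability $\pi=1/(\ell^{\tau'}\tau'!)\ge n^{-\tau'}$, so $\Exp Y'\ge1$. For two of them, $a\ne a'$, orthogonality of characters gives
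\[
\Pro[ab\in\mathcal C,\ a'b\in\mathcal C]=\pi^2\sum_\chi\frac{\chi(\mathcal C)^2\chi(a'a^{-1})}{\chi(1)}\le\pi^2e^{O(\sqrt n)},
\]
since each term is at most $e^2k$. Hence $\Phi\ge n+\tau+\tau'-1$ with probability at least $e^{-O(\sqrt n)}$. Applying \eqref{eq:azuma} twice with $t=n^{0.9}$ proves the lemma.
\end{proof}

\paragraph{The lower bound for random graphs.}
The last step combines a second moment estimate with concentration, as in Frieze's work on independent sets \cite{Fr}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:con} and Proposition \ref{prop:upper}, only the lower bound on $\Phi$ remains. Let $\Omega$ be the number of graphs on $2n$ vertices. There are $\Omega\,\Exp X$ solutions, and we show that almost all of them have $\bM\in\mathcal A$.

Call a solution \emph{heavy} if $\partial_S\bM$ has more than $e^{\varepsilon n}\Exp Y$ sparse cores. The heavy solutions form a fraction at most $e^{-\varepsilon n}\Exp Y^2/(\Exp Y)^2=o(1)$.

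There are at most $\Omega e^{\varepsilon n}$ pairs consisting of a cut and a completion. So the non-heavy solutions whose cut is not rich number at most
\[
\Omega e^{\varepsilon n}\cdot\Lambda e^{-3\varepsilon n}\cdot e^{\varepsilon n}\Exp Y=o(\Omega\,\Exp X),
\]
by \eqref{eq:X}. By Lemmas \ref{lem:schemes} and \ref{lem:exc}, the non-heavy solutions whose cut is exceptional number at most $\Omega e^{2\varepsilon n-n\sqrt{\ln n}/2}\Lambda\,\Exp Y=o(\Omega\,\Exp X)$.

Now let $(S,K)$ belong to a rich cut that is not exceptional. It gives a solution with this cut in $(k-1)!$ completions. By Lemma \ref{lem:rich}, only a fraction $k\exp(-n^{0.7})=o(1)$ of these lie outside $\mathcal A$.

Thus $\Exp[X\mathbf 1_{\mathcal A}]\ge\frac12\Exp X$. By Cauchy--Schwarz and \eqref{eq:X},
\[
\Pro[\mathcal A]\ge\frac{(\Exp X)^2}{4\,\Exp X^2}\ge e^{-O(n/\ln^3n)}.
\]
By \eqref{eq:azuma}, whp $\Phi\ge n+\tau+\tau'-O(n/\ln^{3/2}n)$. Finally $m\ln B+\ln\Lambda=\kappa_Dn$, so
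\[
\tau+\tau'=\big(\kappa_D-O(\varepsilon^{1/4})\big)\frac n{\ln n}.
\]
As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
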